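\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title[On congruences for dynamical degrees]{On congruences for dynamical degrees of automorphisms of Enriques surfaces}
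\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The K3 cover of a complex Enriques surface imposes congruences on the minimal polynomials of the dynamical degrees of its automorphisms. We prove that no collection of necessary congruences is sufficient, even for almost all Salem numbers. A positive proportion of the Salem numbers of degree $8$ pass every congruence test and yet occur on no Enriques surface, while another positive proportion do occur. For an Enriques surface without smooth rational curves we prove, in contrast, a local-global principle with no exceptions. The failure is caused by a Zariski dense group of small growth, which we control by means of the Petersen graph.
\end{abstract}
\maketitle

\section{Introduction}

This note is concerned with the Salem numbers that occur as dynamical degrees on Enriques surfaces. Let $f$ be an automorphism of a complex Enriques surface $Y$, and let $p_f$ be the characteristic polynomial of $f^*$ on the lattice $\Num(Y)$. If the spectral radius $\lambda(f)$ of $f^*$ exceeds $1$, then it is a Salem number, and $p_f$ is the product of its minimal polynomial and of cyclotomic polynomials. We call a Salem polynomial \emph{realized} if it arises in this way from some pair $(Y,f)$.

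Brandhorst, Rams and Shimada \cite{BRS} proved that $p_f$ is congruent modulo $2$ to a product of the cyclotomic polynomials $\Phi_1,\Phi_3,\Phi_5,\Phi_7,\Phi_9$, and that all five are needed. One may hope to arrive at a criterion for realizability by finding the analogous constraints modulo every integer. We show that this is impossible.

By a \emph{residue class} we mean the set of all Salem polynomials of degree $8$ that are congruent to a given one modulo a given integer. We order Salem polynomials by their largest root $\lambda$. Each residue class has $\asymp T^4$ members with $\lambda\le T$, so it contains a positive proportion of all Salem polynomials of degree $8$.

\begin{theorem}\label{main}
a) There is an $\eta>0$ such that only $O(T^{4-\eta})$ realized Salem polynomials of degree $8$ with $\lambda\le T$ are divisible by $\Phi_9$ modulo $2$.

b) There is a residue class $\cC$, consisting of polynomials congruent to $\Phi_3\Phi_9$ modulo $2$, with the following property. For every $S\in\cC$ and every $n\ge1$, some realized Salem polynomial of degree $8$ is congruent to $S$ modulo $n$.

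c) There is a residue class all of whose members are realized.
\end{theorem}

By b), every member of $\cC$ satisfies every congruence condition that holds for all realized polynomials. By a), almost no member of $\cC$ is realized. Part c), together with an elementary upper bound, shows that all complex Enriques surfaces together have $\asymp T^4$ dynamical degrees up to $T$. The counterexamples to the local-global principle are therefore as numerous, up to a constant factor, as the whole dynamical spectrum.

The next theorem shows that smooth rational curves are responsible for this failure. An Enriques surface is \emph{unnodal} if it contains no such curve.

\begin{theorem}\label{thm-unnodal}
Let $Y$ be an unnodal complex Enriques surface and let $S$ be a Salem polynomial. Suppose that one of the following holds:
\begin{itemize}
\item $\deg S=8$, and $P=(x^2-1)S$;
\item $\deg S=10$, the integers $|S(1)|$ and $|S(-1)|$ are squares, and $P=S$.
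\end{itemize}
Then $P=p_f$ for some $f\in\Aut(Y)$ if and only if for every $n$ there is an $f_n\in\Aut(Y)$ with $p_{f_n}\equiv P \bmod 2^n$.
\end{theorem}

\begin{remark}\label{rem-hodge}
Lattice theory and Hodge theory do not exclude the members of $\cC$ either. There is one Enriques surface such that, for every $S\in\cC$, its K3 cover has a Hodge isometry that commutes with the covering involution and has characteristic polynomial $(x^2-1)S$ on the invariant lattice. The only obstruction is the ample cone.
\end{remark}

Constraints modulo $2$ go back to Oguiso \cite{Og} and to Matsumoto, Ohashi and Rams \cite{MOR}. Oguiso and Yu \cite{OY} gave a criterion by which an individual Salem number can be tested on a computer, and found the smallest one that is realized. Brandhorst \cite{Br} determined the Salem numbers that have a realized power. For isometries of even unimodular lattices there are purely arithmetic criteria, due to Gross and McMullen \cite{GM}, Bayer-Fluckiger and Taelman \cite{BT}, and others (see \cite{Ta}). Our proof of Theorem~\ref{thm-unnodal} adapts the argument of \cite{BT} to congruence subgroups. The ample cone was known to exclude particular small Salem numbers \cite{Mc,OY}, as well as the factor $\Phi_{15}$ modulo $2$ \cite{BRS}. What is new in Theorem~\ref{main} is an obstruction of positive density that no congruence detects.

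Theorem~\ref{main} is proved as follows. Starting from the description in \cite{BRS} of the automorphisms with factor $\Phi_9$, we show that those of determinant $-1$ are all conjugate into one group. This group is Zariski dense, so that by strong approximation it looks like an arithmetic group modulo every integer. On the other hand, it preserves a cone whose tiles are indexed by paths in the Petersen graph, and we prove that only $O(T^{4-\eta})$ tiles have degree at most $T$. That small growth obstructs a local-global principle for the lengths of closed geodesics is pointed out by Kontorovich and Zhang \cite{KZ}. Our tile is Kond\=o's polytope of type VII, which also appears in the computations of \cite{BRS}. Beyond the results that we quote, no computer calculation is used.

We do not obtain a description of all realized polynomials. We also make no attempt to compute $\cC$ or the best $\eta$, and our estimate is not strong enough to answer the following question.

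\begin{question}
Does Theorem~\ref{main}.a hold for Salem polynomials of degree $10$?
\end{question}

\noindent
{\bf Notation:} The ground field is $\CC$. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ if $A\ll B\ll A$. For a lattice $L$ we put $L_p=L\otimes\ZZ_p$. Root lattices are negative definite.

\section{Preliminaries}

\subsection*{Basic notation}
Let $L$ be the even unimodular lattice of signature $(1,9)$. We identify $\Num(Y)$ with $L$, and we write $\aut(Y)$ for the image of $\Aut(Y)$ in the group $\OG^+(L)$ of isometries that preserve the positive cone. The latter group is generated by the reflections $s_r(x)=x+(x\cdot r)r$ in the roots $r\in L$, and it acts on hyperbolic $9$-space with finite covolume.

The space $\bar L=L/2L$ carries the split quadratic form $x^2/2 \bmod 2$. The reduction map $\OG^+(L)\to\OG(\bar L)$, $\gamma\mapsto\bar\gamma$, is surjective \cite{BP}. We denote its kernel by $\Gamma(2)$. The Dickson invariant $\rank(\bar\gamma-1)\bmod 2$ is a homomorphism that is non-zero on reflections. Hence
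\begin{equation}\label{eq-dickson}
\det\gamma=(-1)^{\rank(\bar\gamma-1)}.
\end{equation}

\subsection*{Periods}
Let $N\cong U\oplus L(2)$ be the anti-invariant lattice of the covering involution of the K3 cover. A lift of $f\in\Aut(Y)$ acts on $N$ by an isometry $f_N$ of finite order. Gluing identifies $N^\vee/N$ with $\bar L$, compatibly with the quadratic forms and with the actions of $f_N$ and $f^*$.

Following Allcock \cite{Al}, we divide the form of $N$ by $2$ and consider the sublattice
\[
I=\langle u+u',\,u-u'\rangle\oplus L,
\]
where $u,u'$ is the standard basis of $U$. It is odd and unimodular of signature $(2,10)$. Its even sublattice $I_0$ equals $2N^\vee$, the dual being taken for the original form, and $N=I+\ZZ\, c/2$ for a characteristic vector $c$ of $I$. We have $\OG(N)=\OG(I)$ and
\begin{equation}\label{eq-glue}
\bar L= I_0/2N=c^\perp/\langle c\rangle ,
\end{equation}
where the last quotient is formed in $I/2I$. From now on we use the divided form. We call $-v^2$ the \emph{norm} of $v$, so the roots of $I$ are its vectors of norm $2$.

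Let $\omega\in N\otimes\CC$ be the period of $Y$, and let $R(Y)$ be the set of roots of $I$ orthogonal to $\omega$. Let $\Delta(Y)$ be the set of roots of $L$ whose class in $\bar L$ is the class of an element of $R(Y)$. In these terms the Torelli theorem and the surjectivity of the period map read as follows (see \cite{Na} and \cite[Section 3]{BG}).
\begin{itemize}
\item[(E1)] The lattice $N\cap\omega^\perp$ is negative definite and has no vector of norm $1$. Every $\omega$ with $\omega^2=0$ and $\omega\cdot\bar\omega>0$ that has this property is the period of an Enriques surface.
\item[(E2)] The nef cone of $Y$ is a chamber of the root system $\Delta(Y)$. Its simple roots are the classes of the smooth rational curves.
\item[(E3)] An isometry $\gamma$ of $L$ lies in $\aut(Y)$ if and only if it preserves the nef cone and $\bar\gamma$ is induced by an isometry of $I$ that preserves $\CC\omega$.
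\end{itemize}
In particular $\aut(Y)\supseteq\Gamma(2)$ if $Y$ is unnodal. We also note that
\begin{equation}\label{eq-inj}
R(Y)/\pm1\longrightarrow\bar L\quad\text{is injective.}
\end{equation}
Indeed, non-proportional roots $v,v'\in R(Y)$ with the same class have even product, so they are orthogonal. Then $(v-v')/2\in N$ has norm $1$, contrary to (E1).

\subsection*{Spinor norms}
Put $q(x)=-x^2/2$ on $L$. Let $\theta$ be the spinor norm, normalized so that the reflection in $v$ is sent to the square class of $q(v)$. It is trivial on $\OG^+(L)$, and $\theta(-1)=-1$. Zassenhaus' formula \cite{Za} states that $\theta(\gamma)=\det\frac{1+\gamma}2$ whenever this determinant is non-zero. Applying it to $\pm\gamma$, we see that
\begin{equation}\label{eq-squares}
|\det(1\pm\gamma)|\ \text{ are squares for all }\gamma\in\OG^+(L).
\end{equation}
An isometry $\gamma$ of determinant $-1$ has characteristic polynomial $(x^2-1)S$, where $S$ is monic and reciprocal of degree $8$. Suppose that $S(\pm1)\ne0$, and let $v_\pm$ be eigenvectors for $\pm1$. The same formula gives, modulo squares,
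\begin{equation}\label{eq-eigen}
q(v_-)=\theta(\gamma)S(-1),\qquad q(v_+)=-\theta(\gamma)S(1).
\end{equation}
The next lemma is a variant of the construction of principal lattices in \cite{GM}.

\begin{lemma}\label{lem-local}
Let $p$ be an odd prime, and let $S\in\ZZ_p[x]$ be monic and reciprocal of degree $8$ such that $P=(x^2-1)S$ is separable. Then $L_p$ has an isometry with characteristic polynomial $P$ and trivial spinor norm.
\end{lemma}

\begin{proof}
For $y,z\in\ZZ_p[x]/(P)$, let $b(y,z)$ be the coefficient of $x^9$ in the remainder of $x^4y(x)z(x^{-1})$ modulo $P$. This pairing is unimodular, and multiplication by $x$ preserves it. We have
\[
b(y,z)=\sum_{P(\alpha)=0}\frac{\alpha^4}{P'(\alpha)}\,y(\alpha)z(\alpha^{-1}).
\]
Since $P(x)=-x^{10}P(x^{-1})$, the weights are invariant under $\alpha\mapsto\alpha^{-1}$, so $b$ is symmetric. The span of $1,x,\dots,x^4$ is totally isotropic. Therefore $b$ and all its multiples by units are isomorphic to the split lattice $L_p$. Multiplication by $x$ has determinant $-1$, and its spinor norm is a unit because $p$ is odd. Scaling $b$ by this unit makes the spinor norm trivial.
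\end{proof}

By the lemma, the morphism $\gamma\mapsto S$ from the component $\det=-1$ of the orthogonal group to affine $4$-space is dominant. It is thus a submersion on a dense Zariski open set. So for every prime $p$, including $2$,
\begin{equation}\label{eq-open}
\parbox{0.8\textwidth}{the image under $\gamma\mapsto S$ of a non-empty open subset of $\{\gamma\in\OG(L_p):\det\gamma=-1\}$ has non-empty interior.}
\end{equation}

\subsection*{Strong approximation}
Let $\Gamma\subseteq\OG^+(L)$ be a finitely generated group whose Zariski closure contains $\SO(L\otimes\CC)$. Its elements of determinant $1$ lift to the spin group. By the theorem of Weisfeiler and Nori \cite{We,No}, the group of lifts has open closure in $\prod_p\mathrm{Spin}(L_p)$. Hence the closure of $\Gamma$ in $\prod_p\OG(L_p)$ contains a product
\begin{equation}\label{eq-sa}
\prod_{p\in\Sigma}U_p\times\prod_{p\notin\Sigma}\{\gamma\in\SO(L_p):\theta(\gamma)=1\},
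\end{equation}
where $\Sigma$ is a finite set of primes containing $2$, and each $U_p$ is an open subgroup of $\SO(L_p)$.

\subsection*{Salem polynomials}
A Salem polynomial of degree $2d$ with $\lambda\le T$ is determined by $d$ coefficients of size $O(T)$. So there are $O(T^d)$ of them. By \eqref{eq-squares}, only $O(T^4)$ of those of degree $10$ can be realized. This is the upper bound mentioned in the introduction.

For the lower bound in degree $8$, write $S=x^4R(x+x^{-1})$. Fix a real cubic $R_0$ with leading coefficient $-1/2$ and three distinct roots in $(-2,2)$. If $T$ is large and $(R(y)-y^4)/T$ is close to $R_0$, then $R$ has three roots in $(-2,2)$ and one in $(2,T)$. A congruence class contains $\gg T^4$ such polynomials $R$. The corresponding $S$ is a Salem polynomial unless it has a cyclotomic factor, which happens $O(T^3)$ times. Thus every congruence class of monic reciprocal polynomials of degree $8$ contains $\asymp T^4$ Salem polynomials with $\lambda\le T$.

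\section{Unnodal surfaces}

In this section we prove the two propositions on which our existence statements rest.

\begin{proposition}\label{prop-lg}
Let $\Gamma$ be a group with $\Gamma(2)\subseteq\Gamma\subseteq\OG^+(L)$, and let $S$ and $P$ be as in Theorem~\ref{thm-unnodal}. If $P$ is a $2$-adic limit of characteristic polynomials of elements of $\Gamma$, then $P$ is the characteristic polynomial of an element of $\Gamma$.
\end{proposition}

\begin{proof}
By compactness, the closure of $\Gamma$ in $\OG(L_2)$ contains an element $\gamma_2$ with characteristic polynomial $P$. Its spinor norm is trivial. For each odd $p$ we also choose $\gamma_p\in\OG(L_p)$ with characteristic polynomial $P$. If $\deg S=8$, we take it from Lemma~\ref{lem-local}. If $\deg S=10$, then $|S(1)|$, $|S(-1)|$ and $-S(1)S(-1)$ are squares, so $L$ itself has such an isometry by \cite[Theorem A]{BT}.

Put $V=L\otimes\QQ$. If $\deg S=10$, let $W=V$. If $\deg S=8$, choose orthogonal vectors $v_\pm\in V$ with $q(v_-)=S(-1)$ and $q(v_+)=-S(1)$, and let $W$ be their orthogonal complement. Such vectors exist by the Hasse--Minkowski theorem, since both values are positive. By \eqref{eq-eigen} and Witt's theorem, the kernel of $S(\gamma_p)$ in $V\otimes\QQ_p$ is isometric to $W\otimes\QQ_p$.

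Let $K=\QQ[x]/(S)$. Let $k$ be the fixed field of the involution $x\mapsto x^{-1}$, and write $K=k(\sqrt\delta)$. For an invertible element $\alpha$ of $k$ or of $k\otimes\QQ_p$, put $b_\alpha(y,z)=\Tr(\alpha y\bar z)$. The kernel of $S(\gamma_p)$, with the isometry $\gamma_p$, is isomorphic to $(K\otimes\QQ_p,b_{\alpha_p})$, with multiplication by $x$, for some $\alpha_p$. For almost all $p$ the ring $\ZZ_p[x]/(P)$ is \'etale. In that case the unimodularity of $L_p$ shows that $\alpha_p$ is a unit times a norm, and hence a norm from $K\otimes\QQ_p$. Since $S$ is a Salem polynomial, we can also choose $\alpha_\infty$ with $b_{\alpha_\infty}\cong W\otimes\RR$.

By \cite[Theorem 4.3]{BCM}, the Hasse invariants of $b_{\alpha_p}$ and $b_1$ over $\QQ_p$ differ by the product of Hilbert symbols $\prod_{v\mid p}(\alpha_p,\delta)_v$. The rational forms $W$ and $b_1$ both satisfy the product formula. Therefore the product of these symbols over all places of $k$ is $1$. By \cite[71:19]{OM}, there is an $\alpha\in k^\times$ that agrees with every $\alpha_p$, $p\le\infty$, up to a norm.

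Consider $(K,b_\alpha)$ with multiplication by $x$, and add the two eigenlines $\QQ v_\pm$ if $\deg S=8$. We obtain a rational quadratic space of signature $(1,9)$ with an isometry $\gamma$, and this pair is isomorphic to $(V\otimes\QQ_p,\gamma_p)$ at each prime. Take any $\gamma$-stable lattice in it. Replace its completion by the copy of $L_p$ at $p=2$ and at the finitely many other primes where it is not unimodular. The resulting lattice is even and unimodular, so we may identify it with $L$.

Now $\gamma\in\OG(L)$ is conjugate to $\gamma_2$ in $\OG(L_2)$. It lies in $\OG^+(L)$, because it has an isotropic eigenvector with eigenvalue $\lambda>0$. After conjugating it in $\OG^+(L)$ we have $\bar\gamma=\bar\gamma_2$, and then $\gamma\in\Gamma$.
\end{proof}

By \eqref{eq-dickson}, the group $\Gamma(2)$ has no element of determinant $-1$. In order to use the proposition in degree $8$, we need a special surface.

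\begin{proposition}\label{prop-special}
There is an unnodal Enriques surface $Y$ such that $\aut(Y)$ contains an element of determinant $-1$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive eighth root of unity. The form $\frac14\Tr(\alpha y\bar z)$ on $\ZZ[\zeta]$ is odd and unimodular for $\alpha=1+\sqrt2$ and for $\alpha=-1$. Its signature is $(2,2)$ in the first case and $(0,4)$ in the second. We identify $I$ with the sum of one copy of the first lattice and two copies of the second, and we let $g\in\OG(I)$ be multiplication by $\zeta$.

The eigenspaces of $g$ are isotropic, and one of them has hermitian signature $(1,2)$. Let $\omega$ be a very general positive vector in it. The Galois conjugates of this eigenspace span $I\otimes\CC$, so no non-zero rational vector is orthogonal to $\omega$. By (E1) and (E2), $\omega$ is the period of an unnodal surface $Y$. By (E3), some $\gamma\in\aut(Y)$ acts on $\bar L$ as $g$ does.

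Write $I/2I=B^3$, where $B=\FF_2[z]/(z^4)$ and $z=g-1$. The characteristic vector of each summand is non-zero and fixed by $g$, so it is $z^3$. In the basis $w_1=(1,1,1)$, $w_2=(1,1,0)$, $w_3=(0,1,1)$ we therefore have
\[
c=z^3w_1,\qquad c^\perp=zBw_1\oplus Bw_2\oplus Bw_3 .
\]
By \eqref{eq-glue}, the Jordan blocks of $\bar\gamma$ have sizes $2,4,4$. Thus $\bar\gamma-1$ has rank $7$, and $\det\gamma=-1$ by \eqref{eq-dickson}.
\end{proof}

\section{The factor \texorpdfstring{$\Phi_9$}{Phi9}}

We now turn to arbitrary Enriques surfaces. The quadratic space $A_8/2A_8$ is non-degenerate and split, as it has $1+126+9=136$ isotropic vectors. For any isometric embedding of it into $\bar L$, the orthogonal complement is therefore a hyperbolic plane, which has a single non-isotropic vector. We call the set formed by this vector and the $36$ classes of roots of $A_8$ a \emph{configuration}. By Witt's theorem all configurations are equivalent under $\OG(\bar L)$, and hence under $\OG^+(L)$.

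\begin{proposition}\label{prop-config}
Let $f$ be an automorphism of an Enriques surface $Y$ such that $\Phi_9$ divides $p_f$ modulo $2$ and $\det f^*=-1$. Then the image of $R(Y)$ in $\bar L$ contains an $f^*$-stable configuration.
\end{proposition}

\begin{proof}
We use the following result of \cite[Section 4]{BRS}. If $\Phi_9$ divides $p_f$ modulo $2$, then a power $g$ of $f_N$ has order $9$, and the orthogonal complement $A$ of its fixed lattice is isomorphic to $A_8(2)$ for the original form of $N$.

As $g$ has odd order, $A\otimes\ZZ_2$ is an orthogonal summand of $N\otimes\ZZ_2$. It follows that $A\subseteq2N^\vee= I_0$. Thus $A$ is a primitive $f_N$-stable sublattice of $I$ of type $A_8$. The period $\omega$ is an eigenvector of $g$ that does not lie in $A\otimes\CC$, so it is orthogonal to $A$. The configuration determined by $A$ is $f^*$-stable. It remains to find a root of $I$ orthogonal to both $A$ and $\omega$.

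Let $\tau$ be an odd power of $f_N$ whose order is a power of $2$. By \eqref{eq-dickson} it acts non-trivially on $\bar L$, so $\tau\ne\pm1$. The centralizer of $g$ in $\OG(A)=\{\pm1\}\times\mathfrak S_9$ is $\pm\langle g\rangle$. After changing the sign of $\tau$, we may assume that $\tau$ is the identity on $A$.

\subsection*{The case when $\tau\omega=\omega$}
Let $Z\neq0$ be the orthogonal complement of the fixed lattice $I^\tau$. It is orthogonal to $A$ and to $\omega$, so it is negative definite of rank $j\le2$. On $Z$ we have $\tau=-1$ or $\tau^2=-1$. Hence $Z$ is an eigenlattice of an involution of the unimodular lattice $I$. It is therefore $2$-elementary, and $|\det Z|\le2^j$. By Hermite's bound it contains a non-zero vector of norm at most $4/\sqrt3<3$. By (E1) this vector is a root, as required.

\subsection*{The case when $\tau\omega\ne\omega$}
We show that this case does not occur. The determinant of $I^\tau$ is a power of $2$ up to sign, so $I^\tau\ne A$, and the complement of $I^\tau$ has rank at most $3$. Replacing $\tau$ by $\tau^2$ if necessary, we may thus assume that $\tau$ is an involution with $\tau\omega=-\omega$.

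The lattice $Z=I^\tau$ is then negative definite, $2$-elementary, and without vectors of norm $1$. Its rank is $8+j$ with $j\in\{1,2\}$. Since $A\otimes\ZZ_2$ is unimodular, $d=|\det Z|$ divides $2^j$.

The projection of $Z$ to $A^\perp\otimes\QQ$ has rank $j$ and determinant $\pm d/9$. Let $y$ be a shortest non-zero vector in it. Its norm is at most $2/9$ if $j=1$, and at most $4/(3\sqrt3)<7/9$ if $j=2$. Lift $y$ to a vector of $Z$ whose component in $A^\vee$ is shortest in its class modulo $A$. The norm of that component is one of
\[
0,\quad 8/9,\quad 14/9,\quad 2,\quad 20/9,
\]
and the norm of the lift is an integer greater than $1$. The only possibility is $14/9+4/9$. So $j=2$, and the lift is a root that extends $A$ to a primitive sublattice $D_9\subset Z$.

We repeat the argument with $D_9$. The projection of $Z$ is now generated by a vector of norm $d/4\in\{1/4,1/2,1\}$, and the minimal norms in the classes of $D_9^\vee/D_9$ are $0$, $1$ and $9/4$. The only possibility is $1+1$. Hence $Z$ is a root lattice of rank $10$ with $d=4$ that contains $D_9$, that is, $Z=D_{10}$.

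The complement $Z^\perp$ is positive definite and $2$-elementary of rank $2$ and determinant $4$. So it has an orthogonal basis $t_1,t_2$ with $t_i^2=2$. The lattice $I$ is generated by the even lattice $Z\oplus Z^\perp$ and two vectors $t_i/2+z_i$ with $z_i\in D_{10}^\vee$. By integrality we can take $z_i$ to be a spinor weight, of square $-5/2$. Then all the generators have even square. This is absurd, since $I$ is odd.
\end{proof}

\section{The Petersen graph}

The goal of this section is the following bound.

\begin{proposition}\label{prop-count}
There is an $\eta>0$ with the following property. As $(Y,f)$ runs through the pairs of Proposition~\ref{prop-config} with $1<\lambda(f)\le T$, the isometries $f^*$ fall into $O(T^{4-\eta})$ conjugacy classes of $\OG^+(L)$.
\end{proposition}

\subsection*{Kond\=o's polytope}
The vertices of the Petersen graph are the $2$-element subsets of $\{1,\dots,5\}$, and two vertices are joined if they are disjoint. The \emph{colour} of an edge is the index that lies in neither of its ends. The six vertices at distance $2$ from a vertex $b$ form a cycle, which we call the \emph{hexagon of $b$}.

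Let $Y_0$ be the Enriques surface of type VII in \cite{Ko}. It has exactly twenty smooth rational curves: one curve $E_e$ for each edge $e$, and five curves $K_1,\dots,K_5$. Distinct curves intersect as follows:
\begin{itemize}
\item $E_e\cdot E_{e'}$ is $1$ if $e$ and $e'$ have a common end, and $0$ otherwise;
\item $K_i\cdot E_e$ is $2$ if $e$ has colour $i$, and $0$ otherwise;
\item $K_i\cdot K_j=2$.
\end{itemize}
These curves span $L\otimes\QQ$. The nef cone $D$ of $Y_0$ is a hyperbolic polytope of finite volume, and $\Aut(Y_0)=\mathfrak S_5$ acts by permuting the indices.

Put $h=\sum_eE_e$ and $G_b=\sum_{e\ni b}E_e$, and let $C_i$ be the sum of the three $E_e$ of colour $i$. Then
\[
h\cdot E_e=2,\qquad h\cdot K_i=h\cdot G_b=6,\qquad h^2=30,\qquad G_b^2=0.
\]
By intersecting with the twenty curves one checks that
\begin{align}
2G_b&=K_i+K_j=\sum_{e\text{ in the hexagon of }b}E_e &&\text{if } b=\{i,j\},\label{eq-fibre}\\
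3(G_b+G_{b'})&=h+C_i &&\text{if $bb'$ is an edge of colour $i$.}\label{eq-edge}
\end{align}

\begin{lemma}\label{lem-a9}
The root system $R(Y_0)$ is $A_9\oplus A_1$. The roots of $A_9$ can be written as $\delta_b-\delta_{b'}$, where $b,b'$ run through the vertices, in such a way that $E_{bb'}$ and $\delta_b-\delta_{b'}$ have the same class in $\bar L$ for every edge $bb'$. Each $K_i$ has the class $\kappa$ of the roots of $A_1$.
\end{lemma}

\begin{proof}
By \eqref{eq-fibre} the $K_i$ have a common class $\kappa$. The intersection numbers modulo $2$ show that $\kappa$ and the classes of the $E_e$ are pairwise distinct. Let $v_K$ and $v_e$ be roots in $R(Y_0)$ with these classes. The product of two of them is $\pm1$ or $0$, according to the parity of the product of the curves.

The $v_e$ thus generate an irreducible root system orthogonal to $v_K$, whose rank is at most $9$. A Hamiltonian path in the graph gives a subsystem $A_9$. Since $D_9$ contains no $A_9$, the system is $A_9$. The roots $\pm v_e$ can now be viewed as the edges of a connected graph on ten vertices that has the same line graph as the Petersen graph. By Whitney's theorem \cite{Wh}, this identification of line graphs comes from an isomorphism of graphs. Finally, (E2) and \eqref{eq-inj} show that $R(Y_0)$ has no further roots.
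\end{proof}

\subsection*{Paths}
For a vertex $a$, the roots $\delta_b-\delta_{b'}$ with $b,b'\ne a$ form a system $A_8$. Their classes and $\kappa$ form a configuration. Let $\Delta_a\subset\Delta(Y_0)$ be the set of roots of $L$ whose class lies in this configuration, and let $\cN_a$ be the closed chamber of $\Delta_a$ that contains $D$. Within the positive cone, $\cN_a$ is a union of chambers of $\Delta(Y_0)$. We call them its \emph{tiles}.

By a \emph{path} we mean a walk $\be=(e_1,\dots,e_n)$ in the graph without backtracking. We write $s_e$ for the reflection in $E_e$ and put $w_\be=s_{e_1}\cdots s_{e_n}$.

\begin{lemma}\label{lem-tiles}
The tiles of $\cN_a$ are the cones $w_\be D$, where $\be$ is a path that starts at $a$. If $\be$ ends at $b$, then $w_\be\cN_b=\cN_a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-a9}, the reflection $s_{bb'}$ acts modulo $2$ as the transposition of $b$ and $b'$. It therefore interchanges $\Delta_b$ and $\Delta_{b'}$, and $w_\be\Delta_b=\Delta_a$. The simple roots of $D$ that do not belong to $\Delta_b$ are the three $E_e$ with $e\ni b$. So if $w_\be D$ is a tile of $\cN_a$, its neighbours in $\cN_a$ are the three cones $w_\be s_eD$ with $e\ni b$. Both claims follow by induction.
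\end{proof}

To a non-empty path $\be=(e_1,\dots,e_n)$ that ends at $b$ we attach the vector $x=w_\be^{-1}h$ and the integers
\[
H=x\cdot h,\qquad t=-x\cdot E_{e_n},\qquad \varphi=x\cdot G_b .
\]
Thus $H=h\cdot w_\be h$ is the degree of the tile. The path has two \emph{successors}, obtained by adding one edge. We denote their invariants by $H_i,t_i,\varphi_i$ for $i=1,2$.

\begin{lemma}\label{lem-heights}
The following relations hold.

a) $0<t<t_i$, \ $t_1+t_2=t+\varphi$ \ and \ $H_i=H+2t_i$. In particular $t<\varphi$.

b) $\varphi_i\ge (H+t_i)/3-\varphi$.

c) $2\varphi\le H\le\frac{25}2\varphi+90$.
\end{lemma}

\begin{proof}
We claim that $t>0$, that $x$ has positive product with the nineteen curves other than $E_{e_n}$, and that $x\cdot E_e>t$ for the two edges $e\ne e_n$ at $b$. This holds for $n=1$, where $x=h+2E_{e_1}$. Adding an edge $e$ replaces $x$ by $x+t_iE_e$, where $t_i=x\cdot E_e>t$. The product with $E_e$ becomes $-t_i$. The products with the four adjacent edges, one of which is $e_n$, increase by $t_i$, and the remaining products do not decrease. The claim follows by induction, and so does a).

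For b), intersect \eqref{eq-edge} with $x$, taking for $bb'$ the added edge. The edge $e_n$ has a different colour, so the right hand side is at least $H+t_i$.

The first inequality in c) follows from \eqref{eq-fibre} and $h=\sum K_i$. For the second, let $x'=x-tE_{e_n}$ be the vector attached to $(e_1,\dots,e_{n-1})$. It satisfies $x'^2=30$, $x'\cdot h=H-2t$ and $x'\cdot G_b=\varphi$. The vector $y=x'-\varphi h/6$ is orthogonal to $G_b$. Expanding $y^2$ gives
\begin{equation}\label{eq-H}
H-2t=\frac52\varphi+\frac{3\,(30-y^2)}{\varphi}.
\end{equation}

The negative definite space $G_b^\perp/\RR G_b$ is the orthogonal sum of the spans of three cycles of curves. These are the edges at $b$, the hexagon of $b$, and the pair $K_i,K_j$ with $b=\{i,j\}$. Their lengths are $m=3,6,2$. The vector $x'$ has positive product with each of these eleven curves, because $e_{n-1}$ belongs to none of the cycles. By \eqref{eq-fibre}, the products along the three cycles add up to $\sigma=\varphi,\,2\varphi,\,2\varphi$ respectively. The products with $y$ are obtained from them by subtracting $\sigma/m$.

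The contribution of a cycle to $-y^2$ is a convex function of the products with $x'$. It is therefore at most its value when one product is $\sigma$ and the others vanish. In that case the component of $y$ is $\sigma/m$ times a Weyl vector of $A_{m-1}$, and it contributes $\sigma^2(m^2-1)/(12m)$. Hence
\[
-y^2\le\Bigl(\frac29+\frac{35}{18}+\frac12\Bigr)\varphi^2=\frac83\varphi^2 .
\]
Now \eqref{eq-H} yields $H-2t\le\frac{21}2\varphi+90$, and c) follows since $t<\varphi$.
\end{proof}

We count the tiles by a telescoping argument, in the spirit of Boyd's estimates for the Apollonian packing \cite{Bo}. The key point is Lemma~\ref{lem-heights}.b, by which a small value of $\varphi/H$ is always followed by a large one.

\begin{lemma}\label{lem-paths}
There is an $\eta>0$ such that only $O(T^{4-\eta})$ paths have $H\le T$.
\end{lemma}

\begin{proof}
Let $\beta<3$ and $c>0$ be the constants of Lemma~\ref{lem-ineq} in the appendix. Put
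\[
J(\be)=\frac1{tH^\beta},\qquad u=\frac tH,\qquad v=\frac\varphi H,\qquad u_i=\frac{t_i}H .
\]
By Lemma~\ref{lem-heights}.c there is an $H_0$ such that $0.079\le v\le1/2$ whenever $H\ge H_0$. Consider such a path. By Lemma~\ref{lem-heights}.a the numbers $u_1,u_2$ lie in $[u,v]$ and have sum $u+v$. Therefore
\begin{equation}\label{eq-convex}
F(u_1)+F(u_2)\le F(u)+F(v)\quad\text{for every convex function }F.
\end{equation}
We shall use that a product of negative powers of positive linear functions is convex.

If $v\ge2/15$, we call the two successors of $\be$ its \emph{heirs}. By \eqref{eq-convex}, the sum of $J$ over the heirs is at most
\[
J(\be)\Bigl((1+2u)^{-\beta}+\frac uv(1+2v)^{-\beta}\Bigr).
\]

If $v<2/15$, the heirs of $\be$ are defined to be the four successors of its successors. Apply \eqref{eq-convex} to the $i$-th successor. The sum of $J$ over the two heirs that extend it is at most
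\[
\frac1{t_i(H+4t_i)^\beta}+\frac1{\varphi_i(H+2t_i+2\varphi_i)^\beta}.
\]
By Lemma~\ref{lem-heights}.b this is at most $H^{-\beta-1}\Psi(u_i)$, where $\Psi$ is the convex function \eqref{eq-psi}. By \eqref{eq-convex} again, the sum over all four heirs is at most $J(\be)\,u\,(\Psi(u)+\Psi(v))$.

In both cases Lemma~\ref{lem-ineq} gives
\begin{equation}\label{eq-tele}
cH^{-\beta-1}+\sum_{\be'\text{ heir of }\be}J(\be')\le J(\be).
\end{equation}
The integer $H$ increases strictly along a path. So only finitely many paths have $H<H_0$, and the others form finitely many rooted trees. In each tree we add up \eqref{eq-tele} over the root, its heirs, their heirs, and so on. This shows that $\sum H^{-\beta-1}$, taken over these paths, converges. Every remaining path of the tree is a successor of one of them and has larger degree. Hence the sum over all paths converges, and we can take $\eta=3-\beta$.
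\end{proof}

\noindent
{\bf Proof of Proposition~\ref{prop-count}.}
By Proposition~\ref{prop-config}, we may assume after a conjugation that $\gamma=f^*$ preserves $\Delta_a$ and that $\Delta_a\subseteq\Delta(Y)$. Then $\gamma$ preserves the chamber of $\Delta_a$ that contains the nef cone of $Y$. Conjugating by the Weyl group of $\Delta_a$, we may assume that this chamber is $\cN_a$. The end points of the axis of $\gamma$ are the limits of the rays through $\gamma^{\pm n}h$, so the axis lies in $\cN_a$.

Fix an $\OG^+(L)$-invariant family of disjoint open horoballs whose complement $\Omega$ is compact modulo $\OG^+(L)$. The polytope $D$ is a finite union of fundamental chambers of $\OG^+(L)$, so $D\cap\Omega$ is compact. No horoball contains a complete geodesic. We can therefore choose a point $z\in\Omega$ on the axis of $\gamma$. It lies in a tile $w_\be D$. After conjugating by $w_\be$ and changing the vertex $a$, we may assume by Lemma~\ref{lem-tiles} that $z\in D\cap\Omega$.

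The point $\gamma z$ lies in $w_{\be'}(D\cap\Omega)$ for some path $\be'$, and its distance from $z$ is $\log\lambda(f)$. Hence $h\cdot w_{\be'}h\ll T$. By Lemma~\ref{lem-paths} there are $O(T^{4-\eta})$ choices for $\be'$. Finally, $w_{\be'}^{-1}\gamma$ maps a point of the compact set $D\cap\Omega$ into that set, so it belongs to a fixed finite subset of $\OG^+(L)$.
\hfill $\Box$

\section{A Zariski dense automorphism group}

It remains to show that the slowly growing group of the previous section is large modulo every integer. We keep the notation of that section and take $a=\{1,2\}$.

\begin{proposition}\label{prop-dense}
There are an Enriques surface $Y_a$ and a finitely generated subgroup $\Gamma_a\subseteq\aut(Y_a)$ with the following properties.

a) The Zariski closure of $\Gamma_a$ contains $\SO(L\otimes\CC)$.

b) Some $\gamma_0\in\Gamma_a$ has determinant $-1$ and characteristic polynomial congruent to $\Phi_1^2\Phi_3\Phi_9$ modulo $2$.
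\end{proposition}

\begin{proof}
Consider the subsystem $A_8\oplus A_1\subset R(Y_0)$ defined by $a$. Its orthogonal complement in $I$ has signature $(2,1)$. Let $\omega$ be a very general period in this complement. Then $N\cap\omega^\perp$ is the primitive closure of $A_8\oplus A_1$. It is orthogonal to the period of $Y_0$, so it has no vector of norm $1$. By (E1) and Lemma~\ref{lem-a9} we obtain a surface $Y_a$ with $R(Y_a)=A_8\oplus A_1$. By (E2) we may choose the marking so that its nef cone is $\cN_a$.

The Weyl group $W(A_8)\times W(A_1)\subset\OG(I)$ fixes $\omega$. By (E3), an isometry of $L$ lies in $\aut(Y_a)$ if it preserves $\cN_a$ and acts on $\bar L$ as an element of this group. By Lemma~\ref{lem-tiles} this applies to $w_\be$ for every closed path $\be$ at $a$. It also applies to the transposition $\sigma=(1\,2)\in\Aut(Y_0)$. Indeed, $\sigma$ acts on $A_8/2A_8$ by a permutation of the vertices, and the orthogonal group of the complementary plane in $\bar L$ is generated by the reflection in $\kappa$. Let $\Gamma_a$ be generated by these elements. It is finitely generated, because the fundamental group of the graph is.

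a) Let $\be$ go once around a pentagon or a hexagon through $a$. Then $w_\be$ has infinite order by Lemma~\ref{lem-heights}.a, and it fixes the isotropic vector $\sum_{e\in\be}E_e$. So this vector is a limit point of $\Gamma_a$.

There are six pentagons through $a$. The vector of a pentagon has product $2$ with every $K_i$ and with every $E_e$ such that exactly one end of $e$ lies on the pentagon. It is orthogonal to the other curves. Any two of the six vectors thus have product $4$. Hence they are linearly independent, and they span the orthogonal complement of the differences $K_i-K_j$. By \eqref{eq-fibre}, the hexagons through $a$ give the vectors $K_i+K_j$ with $i\le2<j$, whose span contains all these differences. So the limit set of $\Gamma_a$ spans $L\otimes\RR$. The discrete group $\Gamma_a$ therefore fixes no boundary point and preserves no proper totally geodesic subspace, which implies a) by \cite{CG}.

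b) For a closed path $\be$ of length $n$, the element $w_\be$ has determinant $(-1)^n$. Modulo $2$ it acts as the product of the $n$ transpositions along $\be$, which is a permutation of the nine vertices other than $a$. This is the sliding puzzle on the Petersen graph. By Wilson's theorem \cite{Wi}, the puzzle on a $2$-connected non-bipartite graph with more than seven vertices, other than a cycle, produces all permutations.

The permutation of the vertices induced by $\sigma$ is a product of three transpositions. Moreover $\det\sigma=1$, because $\sigma$ acts as a reflection on the span of the $K_i-K_j$ and as a product of three transpositions on the six pentagons through $a$. Choose $\be$ so that $\gamma_0=w_\be\sigma$ induces a $9$-cycle. Then $n$ is odd, so $\det\gamma_0=-1$. The characteristic polynomial of $\bar\gamma_0$ is $\Phi_3\Phi_9$ on $A_8/2A_8$ and $\Phi_1^2$ on its complement.
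\end{proof}

We are now in a position to prove the results stated in the introduction.

\medskip
\noindent
{\bf Proof of Theorem~\ref{main}.}
a) Let $S$ be such a polynomial, and write $p_f=SC$, where $C$ is a product of cyclotomic polynomials of total degree $2$. If $C=x^2-1$, then $\det f^*=-1$, and Proposition~\ref{prop-count} leaves $O(T^{4-\eta})$ possibilities for $S$. Otherwise $1\le C(\epsilon)\le4$ for some $\epsilon\in\{\pm1\}$. By \eqref{eq-squares}, $|S(\epsilon)|C(\epsilon)$ is a square. This leaves $O(T^{1/2})$ values for $S(\epsilon)$, and $O(T^{7/2})$ possibilities for $S$.

b) Apply \eqref{eq-sa} to the group $\Gamma_a$ of Proposition~\ref{prop-dense}. We may assume that $U_2$ acts trivially on $\bar L$. By \eqref{eq-open} and the Chinese remainder theorem, there is a residue class $\cC$ such that, for all $S\in\cC$ and all $p\in\Sigma$, the coset $\gamma_0U_p$ contains an element with characteristic polynomial $(x^2-1)S$. In particular $S\equiv\Phi_3\Phi_9\bmod2$. For $p\notin\Sigma$, the translate by $\gamma_0$ of the factor at $p$ in \eqref{eq-sa} consists of all isometries of determinant $-1$ and trivial spinor norm. By Lemma~\ref{lem-local} it also contains an element with this characteristic polynomial.

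Let $S\in\cC$ and $n\ge1$. Choose a prime $\ell\notin\Sigma$ that does not divide $n$. Let $S'$ be a monic reciprocal lift of the minimal polynomial over $\FF_\ell$ of an element of order $\ell^4+1$ in $\FF_{\ell^8}^\times$. At the prime $\ell$ we apply Lemma~\ref{lem-local} to $S'$ instead of $S$. We obtain an $f\in\Aut(Y_a)$ with
\[
p_f=(x^2-1)S_f,\qquad S_f\equiv S\bmod n,\qquad S_f\equiv S'\bmod\ell .
\]
The polynomial $S_f$ is irreducible. It is not cyclotomic, since roots of unity of degree $8$ have order at most $30<\ell^4+1$. So it is a realized Salem polynomial.

c) Let $Y$ be the surface of Proposition~\ref{prop-special}. By \eqref{eq-sa}, the closure of $\aut(Y)$ in $\OG(L_2)$ contains a non-empty open set of isometries of determinant $-1$. By \eqref{eq-open}, the hypothesis of Proposition~\ref{prop-lg} holds for $\Gamma=\aut(Y)$ and all $S$ in some residue class modulo a power of $2$.
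\hfill $\Box$

\medskip
\noindent
{\bf Proof of Theorem~\ref{thm-unnodal} and Remark~\ref{rem-hodge}.}
The theorem is Proposition~\ref{prop-lg} for $\Gamma=\aut(Y)$. For the remark, apply the same proposition to $\Gamma=\Gamma(2)\Gamma_a$ and $S\in\cC$. The resulting isometry is congruent modulo $2$ to $f^*$ for some $f\in\Aut(Y_a)$. It therefore glues with $f_N$ to a Hodge isometry of the K3 cover of $Y_a$.
\hfill $\Box$

\section{Appendix: an elementary inequality}

For parameters $\beta>0$ and $v\le2/15$, and for $s>0$, we put $\psi(s)=(1+s)/3-v$ and
\begin{equation}\label{eq-psi}
\Psi(s)=\frac1{s(1+4s)^\beta}+\rho(s),\qquad\text{where}\quad \rho(s)=\frac1{\psi(s)\,(1+2s+2\psi(s))^\beta}.
\end{equation}

\begin{lemma}\label{lem-ineq}
There are $\beta\in(2,3)$ and $c>0$ such that, for $0<u\le v$,
\begin{align*}
(1+2u)^{-\beta}+\frac uv(1+2v)^{-\beta}&\le1-cu&&\text{if }\ 2/15\le v\le1/2,\\
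u\,(\Psi(u)+\Psi(v))&\le1-cu&&\text{if }\ 0.079\le v\le2/15 .
\end{align*}
\end{lemma}

\begin{proof}
Each left hand side extends to a smooth function $F$ of $u\in[0,v]$ with $F(0)=1$. It suffices to show that $F''>0$ and $F(v)<1$ when $\beta=3$. Indeed, by compactness we then have $F''>0$ and $F(v)\le1-c$ for some $\beta<3$ and $c>0$, uniformly in $v$. Convexity gives $F(u)\le1-cu/v\le1-cu$.

In the first case $F''>0$ is clear, and $F(v)=2(1+2v)^{-3}\le2(15/19)^3<0.99$.

In the second case $F(u)=(1+4u)^{-3}+u\rho(u)+u\Psi(v)$. As $\rho$ is convex,
\[
F''(u)\ge192(1+4u)^{-5}-2|\rho'(u)|.
\]
We have $\psi(u)\ge1/5$, and $m=1+2u+2\psi(u)$ satisfies $m\ge7/5+8u/3\ge1+4u$. Therefore
\[
|\rho'(u)|=\rho(u)\Bigl(\frac1{3\psi(u)}+\frac8m\Bigr)\le\frac5{m^3}\Bigl(\frac53+\frac{40}7\Bigr)<\frac{37}{(1+4u)^3}.
\]
Since $192(1+4u)^{-2}\ge192(15/23)^2>81$, it follows that $F''>0$. Finally,
\[
\rho(v)=\frac{81}{(1-2v)(5+2v)^3}
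\]
increases with $v$ and is less than $0.76$ at $v=2/15$. So $F(v)\le2(1+4v)^{-3}+1.52\,v$. This bound is a convex function of $v$. It is less than $0.998$ at $v=0.079$ and less than $0.76$ at $v=2/15$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D.~Allcock, \emph{The period lattice for Enriques surfaces}, Math. Ann. 317 (2000).

\bibitem{BP} W.~Barth and C.~Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math. 73 (1983).

\bibitem{BT} E.~Bayer-Fluckiger and L.~Taelman, \emph{Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. 22 (2020).

\bibitem{Bo} D.~W.~Boyd, \emph{The residual set dimension of the Apollonian packing}, Mathematika 20 (1973).

\bibitem{Br} S.~Brandhorst, \emph{On the stable dynamical spectrum of complex surfaces}, Math. Ann. 377 (2020).

\bibitem{BG} S.~Brandhorst and V.~Gonz\'alez-Alonso, \emph{527 elliptic fibrations on Enriques surfaces}, arXiv:2408.00306.

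\bibitem{BRS} S.~Brandhorst, S.~Rams and I.~Shimada, \emph{On characteristic polynomials of automorphisms of Enriques surfaces}, Publ. Res. Inst. Math. Sci. 59 (2023).

\bibitem{BCM} R.~Brusamarello, P.~Chuard-Koulmann and J.~Morales, \emph{Orthogonal groups containing a given maximal torus}, J. Algebra 266 (2003).

\bibitem{CG} S.~S.~Chen and L.~Greenberg, \emph{Hyperbolic spaces}, in: Contributions to Analysis, Academic Press, 1974.

\bibitem{GM} B.~H.~Gross and C.~T.~McMullen, \emph{Automorphisms of even unimodular lattices and unramified Salem numbers}, J. Algebra 257 (2002).

\bibitem{Ko} S.~Kond\=o, \emph{Enriques surfaces with finite automorphism groups}, Japan. J. Math. 12 (1986).

\bibitem{KZ} A.~Kontorovich and X.~Zhang, \emph{On length sets of subarithmetic hyperbolic manifolds}, arXiv:2201.10955.

\bibitem{MOR} Y.~Matsumoto, H.~Ohashi and S.~Rams, \emph{On automorphisms of Enriques surfaces and their entropy}, Math. Nachr. 291 (2018).

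\bibitem{Mc} C.~T.~McMullen, \emph{Automorphisms of projective K3 surfaces with minimum entropy}, Invent. Math. 203 (2016).

\bibitem{Na} Y.~Namikawa, \emph{Periods of Enriques surfaces}, Math. Ann. 270 (1985).

\bibitem{No} M.~V.~Nori, \emph{On subgroups of $\mathrm{GL}_n(\FF_p)$}, Invent. Math. 88 (1987).

\bibitem{Og} K.~Oguiso, \emph{The third smallest Salem number in automorphisms of K3 surfaces}, Adv. Stud. Pure Math. 60 (2010).

\bibitem{OY} K.~Oguiso and X.~Yu, \emph{Minimum positive entropy of complex Enriques surface automorphisms}, Duke Math. J. 169 (2020).

\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{Ta} Y.~Takada, \emph{Characteristic polynomials of isometries of even unimodular lattices}, arXiv:2401.12620.

\bibitem{We} B.~Weisfeiler, \emph{Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups}, Ann. of Math. 120 (1984).

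\bibitem{Wh} H.~Whitney, \emph{Congruent graphs and the connectivity of graphs}, Amer. J. Math. 54 (1932).

\bibitem{Wi} R.~M.~Wilson, \emph{Graph puzzles, homotopy, and the alternating group}, J. Combin. Theory Ser. B 16 (1974).

\bibitem{Za} H.~Zassenhaus, \emph{On the spinor norm}, Arch. Math. 13 (1962).

\end{thebibliography}
\end{document}
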